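\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
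\renewcommand{\Im}{\operatorname{Im}}

\title{Dominant operators\\ without invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper solves the invariant subspace problem for dominant operators in the negative. For every $M>1$ we construct a Hilbert space operator $T$ with no non-trivial closed invariant subspace such that $\|(T-\lam I)f\|$ and $\|(T-\lam I)^\ast f\|$ differ by a factor of at most $M$, for all $f$ and all $\lam$ in its spectrum. A compact set with connected complement is the spectrum of a dominant operator without invariant subspaces if and only if it is non-empty, connected and nowhere dense. We also show that the Laplacian has arbitrarily small smoothing perturbations with empty spectrum and no invariant subspaces.
\end{abstract}

AMS subject classifications: 47A15, 47B20, 47A55, 47A60.

\section{Introduction}

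Let $T$ be a bounded operator on a separable, infinite-dimensional, complex Hilbert space $\cH$. One says that $T$ is \emph{transitive} if its only closed invariant subspaces are $\{0\}$ and $\cH$. Following Stampfli and Wadhwa \cite{SW1,SW2}, one says that $T$ is \emph{dominant} if for every $\lam\in\C$ there is a finite constant $M_\lam$ such that
\begin{equation}\label{dom}
\|(T-\lam I)^\ast f\|\leq M_\lam\|(T-\lam I)f\|
\end{equation}
for all $f\in\cH$. This is a restriction only for $\lam\in\Spec(T)$. The operator is $M$-hyponormal if one can take $M_\lam=M$ for all $\lam\in\C$, and hyponormal if one can take $M_\lam=1$ for one, equivalently every, $\lam$.

Conditions of this type have long been used to produce invariant subspaces. Brown treated subnormal operators in \cite{B1} and hyponormal operators with thick spectrum in \cite{B2}; see \cite{EP} for extensions of the second result. The recent paper \cite{Para} proves that no paranormal operator, and hence no hyponormal operator, is transitive. On the other hand transitive operators are now known to exist; see \cite{Cl} and the accounts in \cite{Ba,Tao}. As far as we know, the question whether a dominant operator can be transitive has remained open. Our goal is to show that it can, and that one may even have $M_\lam\leq 1+\eps$ on the whole spectrum, for both $T$ and $T^\ast$.

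The closest earlier work is that of Kmita and Lizama \cite{KL}, who construct a transitive contraction with spectrum $\{1\}$. We rely on their theorem, which is quoted as Proposition~\ref{KL}; all of our examples are functions of their operator. The use of conformal maps to change a contraction without changing its invariant subspaces goes back at least to Foia\c{s}, Pearcy and Sz.-Nagy \cite{FPS}, and is taken further in \cite{KL}. Those papers control the spectrum and the norm of the new operator. In order to obtain (\ref{dom}) we have to control its adjoint, and we do so by making the operator differ from a normal one by a term that vanishes to any prescribed order near the spectrum.

Sections~\ref{logs} and \ref{smoothing} concern bounded perturbations of unbounded self-adjoint operators, the conclusion being Theorem~\ref{flat}. The counterexamples are constructed in Theorem~\ref{main}. Their spectrum may be a point, an interval, or a Jordan curve of positive area. Section~\ref{interior} shows that it cannot have interior points. We do not settle the problem for $M$-hyponormal operators, because our bound on $M_\lam$ excludes a thin neighbourhood of a curve in the resolvent set.

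\section{The logarithm of a transitive operator}\label{logs}

Let $\D$ be the open unit disc and let $\cA$ be the algebra of functions that are continuous on $\overline\D$ and analytic in $\D$. We will need the following result.

\begin{proposition}[{\cite[Theorem A]{KL}}]\label{KL}
There exists a transitive operator $C$ on $\cH$ such that $\|C\|\leq 1$ and $\Spec(C)=\{1\}$.
\end{proposition}

By von Neumann's inequality the polynomial functional calculus of $C$ extends to a contractive homomorphism $h\mapsto h(C)$ on $\cA$. The next lemma collects some standard consequences.

\begin{lemma}\label{disc}
Let $h\in\cA$. Then
\begin{enumerate}
\item[(i)] $\Spec(h(C))=\{h(1)\}$;
\item[(ii)] if $\Re h\geq 0$ then $\Re\la h(C)f,f\ra\geq 0$ for all $f\in\cH$;
\item[(iii)] if $h$ is one-one on $\overline\D$ then $h(C)$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $h-h(1)$ is a uniform limit of polynomials that vanish at $1$. Therefore $h(C)-h(1)I$ is a norm limit of commuting quasinilpotent operators, and is quasinilpotent.

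(ii) Differentiate $\|\rme^{-th(C)}f\|^2\leq\|f\|^2$ at $t=0$.

(iii) The set $h(\overline\D)$ is a closed Jordan region, so Mergelyan's theorem \cite[Theorem~20.5]{Ru} provides polynomials $p_n$ that converge uniformly on it to the inverse function of $h$. Hence $p_n(h(C))\to C$ in norm, and every closed invariant subspace of $h(C)$ is invariant under $C$.
\end{proof}

The function
\[
\ell(z)=-\log\frac{1-z}{2}
\]
is a one-one map from $\overline\D\backslash\{1\}$ into the half-strip
\[
\Sigma=\{z:\Re z\geq 0\mbox{ and }|\Im z|\leq\pi/2\},
\]
and $\ell(z)\to\infty$ as $z\to 1$. Therefore $(1+\ell)^{-1}$ lies in $\cA$, is one-one and vanishes at $1$. By Lemma~\ref{disc}, the operator $F=(1+\ell)^{-1}(C)$ is quasinilpotent and transitive. In particular it is one-one with dense range, and we may define the closed operator
\[
L=F^{-1}-I
\]
on $\Ran(F)$. Its spectrum is empty, because
\[
(L+sI)^{-1}=F(I+(s-1)F)^{-1}
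\]
for every $s\in\C$. If $s>0$ then this operator equals $(s+\ell)^{-1}(C)$, and its norm is at most $1/s$.

The following property of logarithms is closely related to Kato's work on fractional powers of accretive operators \cite{Ka1}.

\begin{lemma}\label{strip}
One has $L=A_0+iB_0$, where $A_0$ is a non-negative self-adjoint operator and $B_0$ is a bounded self-adjoint operator with $\|B_0\|\leq\pi/2$.
\end{lemma}

\begin{proof}
If $0<r<1$ then $\ell_r(z)=\ell(rz)$ lies in $\cA$, and Lemma~\ref{disc}(ii) implies that the numerical range of $L_r=\ell_r(C)$ is contained in $\Sigma$. Moreover $(I+L_r)^{-1}\to F$ in norm as $r\to 1$. Given $f=Fv$, put $f_r=(I+L_r)^{-1}v$. Then $f_r\to f$ and $L_rf_r=v-f_r\to Lf$. It follows that the numerical range of $L$ is contained in $\Sigma$.

The quadratic form $\Im\la Lf,f\ra$ is therefore that of a self-adjoint operator $B_0$ with norm at most $\pi/2$, and $A_0=L-iB_0$ is symmetric and non-negative. The operator
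\[
A_0+2I=\left(I-iB_0(L+2I)^{-1}\right)(L+2I)
\]
is surjective because $\|B_0(L+2I)^{-1}\|\leq\pi/4$. Hence $A_0$ is self-adjoint.
\end{proof}

\begin{lemma}\label{gaps}
The essential spectrum $\Ess(A_0)$ is non-empty. If $a_0$ is its least point then it intersects $[a-2,a+2]$ for every $a>a_0$.
\end{lemma}

\begin{proof}
If $A_0$ had compact resolvent then so would $L$. This is impossible, since a compact operator is not transitive \cite{AS}.

Suppose that $a>a_0$ and that $[a-2,a+2]$ is disjoint from $\Ess(A_0)$. The spectral subspace of $A_0$ for this interval is finite-dimensional. Let $A_1$ equal $0$ on this subspace and $A_0$ on its orthogonal complement. The rectangular contour with vertices $-2\pm 2i$ and $a\pm 2i$ is at a distance at least $2$ from $\Spec(A_1)$, so it lies in the resolvent set of $A_1+itB_0$ for $0\leq t\leq 1$. The associated Riesz projections $P_t$ depend norm continuously on $t$. Since $a_0$ lies inside the contour, $P_0$ has infinite rank, and hence so does $P_1$.

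The operator $F_1=(A_1+iB_0+3I)^{-1}$ is a finite rank perturbation of the quasinilpotent operator $(L+3I)^{-1}$, so the essential norms of its powers satisfy $\|F_1^n\|_{\rme}^{1/n}\to 0$. The operator $Y=(A_1+iB_0+3I)P_1$ is bounded and $P_1=F_1^nY^n$ for all $n\geq 1$. Therefore
\[
\|P_1\|_{\rme}\leq\|F_1^n\|_{\rme}\|Y\|^n\to 0,
\]
and $P_1$ is compact. The contradiction completes the proof.
\end{proof}

\begin{corollary}\label{anyA}
There is a constant $b\geq 6$ with the following property. If $G$ is a self-adjoint operator acting in $\cH$ with $\Spec(G)=[0,\infty)$, then $L$ is unitarily equivalent to $G+B$ for some bounded operator $B$ with $\|B\|\leq b$.
\end{corollary}

\begin{proof}
Put $\rho=a_0+6$ and $I_j=[j\rho,(j+1)\rho)$ for $j\geq 0$. Lemma~\ref{gaps}, with $a=(j+1)\rho-3$, shows that the interior of $I_j$ contains a point of $\Ess(A_0)$. The spectral subspaces of $A_0$ and $G$ associated with $I_j$ are therefore both infinite-dimensional. Let $J$ be a unitary operator that maps the former onto the latter for every $j$. Then $JA_0J^\ast$ and $G$ have the same domain and differ by an operator with norm at most $\rho$. We may put $b=\rho+\pi/2$.
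\end{proof}

\section{Smoothing perturbations}\label{smoothing}

In this section we apply a very slowly increasing function to $L$. This preserves transitivity, and it makes the perturbation small in as strong a sense as one wishes. By a \emph{weight} we mean a continuous non-decreasing function $w:[0,\infty)\to[1,\infty)$.

\begin{theorem}\label{flat}
Let $A$ be a self-adjoint operator acting in $\cH$ with $\Spec(A)=[0,\infty)$, let $w$ be a weight and let $0<\eps\leq 1/2$. Then there is a bounded operator $R$ with $\|R\|\leq\eps$ such that
\begin{equation}\label{Hdef}
H=A+w(A)^{-1}Rw(A)^{-1}
\end{equation}
has empty spectrum and $(I+H)^{-1}$ is transitive.
\end{theorem}

\begin{proof}
Choose $s_1\geq 2b$ and $s_{k+1}\geq 2s_k$ so large that
\begin{equation}\label{sk}
s_k\geq w(k+2)^4\quad\mbox{for all $k\geq 1$},\qquad
2b\,w(2)^2\sum_{k=1}^\infty s_k^{-1/2}\leq\eps,
\end{equation}
and put
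\[
g_n(z)=\sum_{k=1}^n\frac{z}{z+s_k},\qquad g(z)=\lim_{n\to\infty}g_n(z).
\]
The convergence is locally uniform on $\{z:\Re z>-s_1\}$, and $g$ is an increasing homeomorphism of $[0,\infty)$.

We need three further facts about $g$. First, if $z\in\Sigma$ then $|\arg(z+s_k)|<\pi/4$, so
\[
\Re g'(z)=\sum_{k=1}^\infty\Re\frac{s_k}{(z+s_k)^2}>0.
\]
Since $\Sigma$ is convex, $g$ is one-one on $\Sigma$. Second, the real part of $z/(z+s_k)$ is non-negative on $\Sigma$, and it is at least $1/2$ if $|z|\geq s_k$. Hence $\Re g_n(z)\geq m/2$ if $z\in\Sigma$, $|z|\geq s_m$ and $n\geq m$. It follows that
\begin{equation}\label{unif}
(1+g_n)^{-1}\to(1+g)^{-1}\quad\mbox{uniformly on $\Sigma$},
\end{equation}
and that the limit vanishes at infinity. Third, $g(a)\leq 2$ for $0\leq a\leq s_1$ and $g(a)\leq k+2$ for $s_k\leq a\leq s_{k+1}$. Combining this with (\ref{sk}) yields
\begin{equation}\label{wg}
w(g(a))\leq w(2)(1+a)^{1/4}
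\end{equation}
for all $a\geq 0$.

Let $G$ be the self-adjoint operator with spectrum $[0,\infty)$ such that $g(G)=A$. By Corollary~\ref{anyA}, after replacing $C$ by a unitarily equivalent operator, we may assume that $L=G+B$ where $\|B\|\leq b$. We then have
\[
(g_n\circ\ell)(C)=\sum_{k=1}^n\left(I-s_k(L+s_kI)^{-1}\right)=g_n(G)+Z_n,
\]
where, by the resolvent identity,
\[
Z_n=\sum_{k=1}^n s_k(G+s_kI)^{-1}B_k(G+s_kI)^{-1},\qquad
B_k=\left(I+B(G+s_kI)^{-1}\right)^{-1}B.
\]
Since $s_k\geq 2b$, one has $\|B_k\|\leq 2b$. By (\ref{wg}) the operator $W_k=w(A)(G+s_kI)^{-1}$ is bounded, with norm at most $w(2)s_k^{-3/4}$. The series
\[
R=\sum_{k=1}^\infty s_kW_kB_kW_k
\]
is therefore norm convergent, and $\|R\|\leq\eps$ by (\ref{sk}). Moreover $\|Z_n\|\leq 1/2$ and $Z_n$ converges in norm to $Z=w(A)^{-1}Rw(A)^{-1}$.

Put $S_n=(I+g_n(G))^{-1}$, so that
\[
(1+g_n\circ\ell)^{-1}(C)=S_n(I+Z_nS_n)^{-1}.
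\]
By (\ref{unif}), $S_n$ converges in norm to $S=(I+A)^{-1}$, and $(1+g_n\circ\ell)^{-1}$ converges in $\cA$ to $h=(1+g\circ\ell)^{-1}$. We conclude that
\[
h(C)=S(I+ZS)^{-1}=(I+H)^{-1}.
\]
The function $h$ is one-one on $\overline\D$ and $h(1)=0$. Lemma~\ref{disc} now implies that $(I+H)^{-1}$ is transitive and quasinilpotent, and the last property implies that $\Spec(H)$ is empty.
\end{proof}

\begin{example}
Let $A=-\Delta$ act in $L^2(\R^d)$ and let $w(a)=\rme^a$. There are bounded operators $R$ with arbitrarily small norm such that
\[
H=-\Delta+\rme^{\Delta}R\,\rme^{\Delta}
\]
has empty spectrum and transitive resolvent. Since $(I+H)^{-1}=\int_0^\infty\rme^{-t}\rme^{-tH}\,\rmd t$, the orbit of every non-zero function under the semigroup $\rme^{-tH}$ has dense linear span. The perturbation maps each Sobolev space $H^s(\R^d)$ boundedly into every other. We do not claim that it is relatively compact or that it is a multiplication operator.
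\end{example}

\section{A functional calculus}

We define
\begin{align*}
V&=\{x+iy:x\geq -1/200\mbox{ and }|y|\leq(2+x)^{-2}/200\},\\
W&=\{x+iy:x>-1/100\mbox{ and }|y|<(2+x)^{-2}/100\}.
\end{align*}
The interior of $V$ contains $[0,\infty)$, the set $W$ is an open neighbourhood of $V$, and $V\cup\{\infty\}$ is homeomorphic to a closed disc. Let $\Gamma$ be the positively oriented boundary of $V$ and put
\[
\kappa=\frac1\pi\int_\Gamma\frac{|\rmd z|}{(1+|z|)^2}<\infty.
\]
Let $\cB$ be the algebra of bounded continuous functions on $V$ that are analytic in its interior, with the supremum norm. Functions in $\cB$ need not have a limit at infinity.

\begin{lemma}\label{calculus}
Let $H$ be as in Theorem~\ref{flat} and suppose that
\begin{equation}\label{wbig}
w(a)^{1/2}\geq 1+\frac{1+a}{\dist(a,\Gamma)}
\end{equation}
for all $a\geq 0$. Then there is a bounded unital homomorphism $h\mapsto h(H)$ on $\cB$ that takes $(1+z)^{-1}$ to $(I+H)^{-1}$. For every $h\in\cB$ one has
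\begin{equation}\label{hH}
h(H)=h(A)+w(A)^{-1/2}E\,w(A)^{-1/2},\qquad\mbox{where }\|E\|\leq\kappa\eps\|h\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $z$ does not lie in the interior of $V$, and put $G_z=(zI-A)^{-1}$ and $P=w(A)^{-1/2}$. It follows from (\ref{wbig}) that $\|PG_z\|\leq(1+|z|)^{-1}$. The factorized resolvent formula, see \cite{Ka2}, gives
\[
D_z:=(zI-H)^{-1}-G_z=G_zP^2R\,(I-P^2G_zP^2R)^{-1}P^2G_z.
\]
Hence $D_z=PE_zP$, where $E_z$ is norm continuous in $z$ and $\|E_z\|\leq 2\eps(1+|z|)^{-2}$. The definition
\begin{equation}\label{defcalc}
h(H)=h(A)+\frac{1}{2\pi i}\int_\Gamma h(z)D_z\,\rmd z
\end{equation}
therefore yields a bounded linear map that satisfies (\ref{hH}).

The function $D_z$ is analytic in $\C\backslash[0,\infty)$ and is $O(|z|^{-2})$ outside $V$. Cauchy's theorem, applied in the exterior of $V$, shows that the last term in (\ref{defcalc}) vanishes if $h=1$, and that it equals $D_\zeta$ if $h(z)=(\zeta-z)^{-1}$ and $\zeta\notin V$. In the second case $h(H)=(\zeta I-H)^{-1}$. On differentiating with respect to $\zeta$ at $\zeta=-1$, one sees that $(1+z)^{-k}$ is mapped to $(I+H)^{-k}$ for every $k\geq 0$. By Mergelyan's theorem the polynomials in $(1+z)^{-1}$ are dense in the subalgebra of functions in $\cB$ that have a limit at infinity. The map is therefore multiplicative on that subalgebra.

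If $h_n\to h$ boundedly and pointwise on $V$ then $h_n(H)\to h(H)$ boundedly and strongly, by the spectral theorem and dominated convergence in (\ref{defcalc}). Every $h\in\cB$ is such a limit of the functions $h_n(z)=nh(z)/(n+z)$, which vanish at infinity. Since multiplication of operators is strongly continuous on bounded sets, the map is multiplicative on $\cB$.
\end{proof}

\section{The main theorem}

In this section $X$ is a non-empty, compact, connected subset of $\C$, and $\Omega$ is the unbounded component of $\C\backslash X$. We assume that
\begin{description}
\item[(H)] $X$ is the boundary of $\Omega$.
\end{description}
This holds if $X$ is a Jordan curve, and also if $X$ has empty interior and connected complement. We first wind $V$ around $X$.

\begin{lemma}\label{spiral}
Given (H), there exists a bounded, one-one, analytic function $\gam:W\to\Omega$ such that
\begin{enumerate}
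\item[(i)] $\dist(\gam(z),X)\to 0$ as $z\to\infty$ in $W$;
\item[(ii)] every $\lam\in X$ is the limit of $\gam(a_n)$ for some real sequence $a_n\to+\infty$;
\item[(iii)] there are polynomials $p_n$ such that $p_n(\gam(z))\to(1+z)^{-1}$ uniformly on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X=\{\lam\}$ we put $\gam(z)=\lam+(1+z)^{-1}$. Otherwise let $\Phi$ be a conformal map from $\{u:|u|>1\}\cup\{\infty\}$ onto $\Omega\cup\{\infty\}$ that fixes $\infty$, and put
\[
\zeta(z)=iz+\frac{1}{1+z},\qquad\gam(z)=\Phi(\rme^{\zeta(z)}).
\]
If $z=x+iy\in W$ then
\begin{equation}\label{zeta}
\left|\zeta(z)-ix-\frac{1}{1+x}\right|\leq 3|y|\leq\frac{3}{100(2+x)^2}.
\end{equation}
Therefore $\Re\zeta$ is positive and bounded on $W$, and tends to $0$ at infinity. This shows that $\gam$ is well-defined and bounded, and proves (i).

Suppose that $\zeta(z')-\zeta(z)=2\pi ik$ for some integer $k$, where $x'=\Re z'\geq x$. If $k\neq 0$ then (\ref{zeta}) implies that $x'\geq x+6$, and then that
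\[
\Re\zeta(z)-\Re\zeta(z')\geq\frac{6}{(1+x)(7+x)}-\frac{6}{100(2+x)^2}>0.
\]
This is impossible, so $k=0$ and
\[
(z'-z)\left(i-\frac{1}{(1+z)(1+z')}\right)=0.
\]
The second factor has negative real part. Hence $z=z'$, and $\gam$ is one-one.

We next prove (ii). Take $\mu\in\Omega$ and let $\lam$ be a nearest point of $X$. By (H), the points $\lam$ obtained in this way are dense in $X$, so it suffices to consider them. The inverse image under $\Phi$ of the segment $[\mu,\lam)$ is a curve $u(t)$, $0\leq t<1$, which converges to a point of the unit circle as $t\to 1$; see \cite[Proposition~2.14]{Po}. It therefore has a bounded continuous argument $\theta(t)$. The function $a(t)=1/\log|u(t)|-1$ is continuous and tends to $+\infty$, so there is a sequence $t_n\to 1$ for which $a(t_n)-\theta(t_n)$ is a multiple of $2\pi$. Putting $a_n=a(t_n)$, we obtain $\gam(a_n)=\Phi(u(t_n))\to\lam$.

We finally prove (iii). By (i), the set $K=(\C\backslash\Omega)\cup\gam(V)$ is compact. The one-point compactification of the simply connected domain $\Omega\cup\{\infty\}$ is a topological sphere, and $\gam$ extends to an embedding of $V\cup\{\infty\}$ into it that takes $\infty$ to the added point. The complement of an embedded closed disc in a sphere is connected, so $K$ has connected complement. Define $\psi$ on $K$ by $\psi(\gam(z))=(1+z)^{-1}$ for $z\in V$, and $\psi=0$ on $\C\backslash\Omega$. This function is continuous, and it is analytic at every interior point of $K$ at which it does not vanish. By Rad\'o's theorem \cite[Theorem~12.14]{Ru} it is analytic throughout the interior of $K$. An application of Mergelyan's theorem completes the proof.
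\end{proof}

\begin{theorem}\label{main}
Given (H), let $\gam$ be as in Lemma~\ref{spiral}, let $U$ be any open set such that $\gam([0,\infty))\subset U\subseteq\Omega$, and let $M>1$. Then there exists a transitive operator $T$ on $\cH$ such that $\Spec(T)=X$ and
\begin{equation}\label{twosided}
M^{-1}\|(T-\lam I)f\|\leq\|(T-\lam I)^\ast f\|\leq M\|(T-\lam I)f\|
\end{equation}
for all $f\in\cH$ and all $\lam\notin U$. In particular (\ref{twosided}) holds for all $\lam\in\Spec(T)$, and both $T$ and $T^\ast$ are dominant.
\end{theorem}

\begin{proof}
The function $d(a)=\dist(\gam(a),\C\backslash U)$ is positive and continuous on $[0,\infty)$. Choose a weight $w$ that satisfies (\ref{wbig}) and $w^{-1/2}\leq d$. Put $\eta=(M-1)/(M+1)$ and choose $\eps\in(0,1/2]$ such that $\kappa\eps\|\gam\|_\infty\leq\eta$. Let $A$ be a self-adjoint operator with spectrum $[0,\infty)$, let $H$ be provided by Theorem~\ref{flat}, and define
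\[
T=\gam(H),\qquad N=\gam(A).
\]

By Lemmas~\ref{calculus} and \ref{spiral}(iii), $p_n(T)$ converges in norm to the transitive operator $(I+H)^{-1}$. Hence $T$ is transitive.

The operator $N$ is normal. If $\lam\notin U$ then $w(a)^{-1/2}\leq|\gam(a)-\lam|$ for all $a\geq 0$, so the spectral theorem yields
\[
\|w(A)^{-1/2}f\|\leq\|(N-\lam I)f\|=\|(N-\lam I)^\ast f\|.
\]
By (\ref{hH}), both $\|(T-N)f\|$ and $\|(T-N)^\ast f\|$ are at most $\eta\|w(A)^{-1/2}f\|$. Therefore
\begin{equation}\label{compare}
(1-\eta)\|(N-\lam I)f\|\leq\|(T-\lam I)f\|\leq(1+\eta)\|(N-\lam I)f\|,
\end{equation}
and the same bounds hold for $\|(T-\lam I)^\ast f\|$. Since $(1+\eta)/(1-\eta)=M$, this proves (\ref{twosided}).

It remains to determine the spectrum. If $\lam\in X$ then $\lam\in\Spec(N)$ by Lemma~\ref{spiral}(ii), so $N-\lam I$ is not bounded below. By (\ref{compare}) neither is $T-\lam I$. Now let $\lam\notin X$. Lemma~\ref{spiral}(i) implies that $|\gam(z)-\lam|$ is bounded away from zero for large $z\in V$. If $\gam-\lam$ has no zero in $V$ then it is invertible in $\cB$, and $T-\lam I$ is invertible. Otherwise it has just one zero $z_0$, which is simple because $\gam$ is one-one on $W$. In this case
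\[
\gam(z)-\lam=\frac{z-z_0}{1+z}\,h(z),
\]
where $h$ is invertible in $\cB$. Hence
\[
T-\lam I=\left(I-(1+z_0)(I+H)^{-1}\right)h(H).
\]
Both factors are invertible, the first because $(I+H)^{-1}$ is quasinilpotent.
\end{proof}

\begin{remark}
The condition $M>1$ cannot be weakened. If the second inequality in (\ref{twosided}) holds with $M=1$ for a single $\lam$, then $T$ is hyponormal, and it has a non-trivial closed invariant subspace by \cite{Para}. The same inequality also implies that
\[
\|(T-\lam I)f\|^2=\la(T-\lam I)^\ast(T-\lam I)f,f\ra\leq M\|(T-\lam I)^2f\|\,\|f\|
\]
for all $\lam\notin U$. Thus all these translates of $T$ satisfy the definition of paranormality up to the factor $M$.
\end{remark}

\section{Spectra with interior points}\label{interior}

Our last theorem shows that some thinness of the spectrum is necessary. It uses the iteration introduced by Brown \cite{B1,B2} and is close in spirit to \cite{EP}. We give a direct proof, which starts from an integral formula.

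\begin{lemma}\label{local}
Suppose that $T$ is transitive and that (\ref{dom}) holds with $M_z=M$ for all $z\in\D$. Let $\lam\in\D$ and $0<r<1-|\lam|$. Then there is a bounded operator $B$ such that $Y_\lam=I+B(T-\lam I)$ satisfies
\[
\|Y_\lam q(T)\|\leq M\max_{|z-\lam|=r}|q(z)|
\]
for every polynomial $q$.
\end{lemma}

\begin{proof}
If $z\in\D$ then $T-zI$ has dense range, so there is a unique operator $K_z$ such that $K_z(T-zI)=(T-zI)^\ast$, and $\|K_z\|\leq M$. The identity
\[
K_z(T-z_0I)=(T-zI)^\ast+(z-z_0)K_z
\]
shows that $K_z\to K_{z_0}$ strongly as $z\to z_0$.

Given a polynomial $p$, put $p_z(u)=(p(u)-p(z))/(u-z)$, which is a polynomial in $u$ and $z$. Then
\[
K_zp(T)=p(z)K_z+(T^\ast-\overline zI)p_z(T).
\]
We integrate this around the circle $|z-\lam|=r$, on which $\overline z=\overline\lam+r^2/(z-\lam)$. If $B=(2\pi ir^2)^{-1}\oint K_z\,\rmd z$, Cauchy's formula gives
\[
Bp(T)+p_\lam(T)=\frac{1}{2\pi ir^2}\oint p(z)K_z\,\rmd z.
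\]
The lemma follows on putting $p(u)=(u-\lam)q(u)$.
\end{proof}

\begin{theorem}\label{positive}
A dominant operator whose spectrum has an interior point is not transitive.
\end{theorem}

\begin{proof}
Suppose that $T$ is such an operator and that it is transitive. For each integer $M$, the set of $\lam$ for which (\ref{dom}) holds with $M_\lam=M$ is closed. By Baire's theorem one of these sets contains a disc that lies in $\Spec(T)$. After an affine change of $T$ we may assume that this disc is $\D$. We fix operators $Y_\lam$, $\lam\in\D$, as in Lemma~\ref{local}; they satisfy $\|Y_\lam\|\leq M$.

Give the polynomials the supremum norm on $\D$. Let $\cQ$ be the closed linear span, in the dual space, of the Taylor coefficient functionals $e_k(q)=q^{(k)}(0)/k!$. If a functional $\phi$ satisfies
\begin{equation}\label{decay}
|\phi(z^k)|\leq c\rho^k\quad\mbox{for all $k\geq 0$,}
\end{equation}
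where $\rho<1$, then $\phi=\sum_k\phi(z^k)e_k\in\cQ$. A sequence of functionals that satisfies (\ref{decay}) with fixed $c$ and $\rho$, and that converges on every monomial, converges in norm.

The evaluations $\delta_\lam$, $\lam\in\D$, lie in $\cQ$, and their closed absolutely convex hull is its unit ball. Indeed, suppose that $\Lambda\in\cQ^\ast$ and that the analytic function $\Lambda(\delta_\lam)=\sum_k\Lambda(e_k)\lam^k$ is bounded by $1$ on $\D$. Its Fej\'er means $q_n$ are bounded by $1$, and $\phi(q_n)\to\Lambda(\phi)$ for all $\phi\in\cQ$. Hence $\|\Lambda\|\leq 1$, and the assertion follows from the Hahn-Banach theorem.

We write $[x,y]$ for the functional $q\mapsto\la q(T)x,y\ra$, and let $\cY$ be the linear span of the ranges of the operators $Y_\lam^\ast$. Lemma~\ref{local} implies that $[x,y]$ satisfies (\ref{decay}) if $y\in\cY$, uniformly for $x$ in bounded sets.

Let $\lam\in\D$. Since $T-\lam I$ is one-one with dense range but is not invertible, there are unit vectors $u_n$ such that $(T-\lam I)u_n\to 0$. They converge weakly to $0$, because $\lam$ is not an eigenvalue. Put $v_n=Y_\lam^\ast u_n$, so that $v_n\in\cY$, $\|v_n\|\leq M$ and $v_n\to 0$ weakly. For fixed $x\in\cH$ and $y\in\cY$ we have
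\begin{equation}\label{three}
[x,v_n]\to 0,\qquad[u_n,y]\to 0,\qquad[u_n,v_n]\to\delta_\lam
\end{equation}
on every monomial; the last limit uses $Y_\lam=I+B(T-\lam I)$. Each of these sequences satisfies (\ref{decay}) with constants independent of $n$, so (\ref{three}) holds in norm.

Now suppose that $x\in\cH$, $y\in\cY$ and $\|\delta_0-[x,y]\|<\eta$. There are $\lam_1,\ldots,\lam_m\in\D$ and complex numbers $c_j$ such that $\sum_j|c_j|^2<\eta$ and
\[
\Big\|\delta_0-[x,y]-\sum_{j=1}^mc_j^2\delta_{\lam_j}\Big\|<\eta/4.
\]
For $j=1,\ldots,m$ in turn, we add $c_ju_n$ to the first vector and $\overline{c_j}v_n$ to the second, where $u_n$ and $v_n$ are the sequences associated with $\lam_j$. If $n$ is large enough at each step, then (\ref{three}) and the weak convergence to $0$ imply that the resulting vectors $x'\in\cH$ and $y'\in\cY$ satisfy
\[
\|\delta_0-[x',y']\|<\eta/4,\qquad\|x'-x\|^2\leq\eta,\qquad\|y'-y\|^2\leq M^2\eta.
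\]
We iterate this procedure, starting from $x=y=0$ and $\eta=2$. The vectors converge in norm, and their limits satisfy $\la q(T)x,y\ra=q(0)$ for every polynomial $q$. In particular $x$ and $y$ are non-zero, and $Tx\neq 0$ because $T$ is one-one. The closed linear span of $\{T^kx:k\geq 1\}$ is then a non-zero invariant subspace that is orthogonal to $y$. This contradicts transitivity.
\end{proof}

\begin{corollary}
Let $X$ be a non-empty compact subset of $\C$ with connected complement. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is the spectrum of a transitive dominant operator;
\item[(ii)] $X$ is connected and has empty interior.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) implies (ii). A disconnected spectrum gives rise to a non-trivial Riesz projection, and an interior point is excluded by Theorem~\ref{positive}.

(ii) implies (i). In this case (H) holds, and Theorem~\ref{main} applies.
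\end{proof}

\end{document}
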